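\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Extremal growth of derivatives]{Extremal Growth of Derivatives for Fractional Elliptic Equations with Ultra-analytic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fractional Laplacian, ultra-analyticity, entire solutions, Agmon-type estimates}

\begin{document}

\begin{abstract}
Solutions of $(-\Delta)^{s/2}u=Vu$ with an ultra-analytic potential are entire. Dong, Hu and Wang bounded their derivatives of order $m$, with a loss that is exponential in $m$. We determine the best possible bound up to a power of $m$, in every dimension, for every $s>0$ and in every $L^p$, $1\le p\le\infty$. It follows that the endpoint case of their estimate is true if and only if $s\ge1/2$ or the class of potentials is that of exponential type. We also find the exact exponential rate for each mixed derivative and, for regular weights, characterize the ultra-analytic classes that the equation preserves. The upper bounds come from a WKB-type inequality for the holomorphic extension of the solution.
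\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and scope}

Analytic coefficients in an elliptic equation produce analytic solutions \cite{MN}. For classes smaller than the analytic class, the solution is in general less regular than the coefficients. Dong and Wang \cite{DW} quantified this for second order equations with coefficients of exponential type. Dong, Hu and Wang \cite{DHW} then treated
\begin{equation}\label{eq}
 \Lambda^su=Vu\quad\text{in }\R^n,\qquad \Lambda=(-\Delta)^{1/2},\quad s>0.
\end{equation}
Fix $0\le\kappa<1$. For $A,M>0$, let $\cV(A,M)$ be the set of complex-valued potentials with
\[
 \|D^\beta V\|_\infty\le AM^{|\beta|}(\beta!)^\kappa,\qquad\beta\in\mathbb N^n,
\]
and put
\[
 M_*=M\Big(\frac{1-\kappa}s\Big)^{1-\kappa},\qquad a=\frac{A^{1/s}}M,\qquad
 \varrho=1-\kappa+\frac\kappa{2s}.
\]
According to \cite[Theorem 1.1]{DHW}, if $V\in\cV(A,M)$, $\|u\|_p=1$ and $|\alpha|=m$, then for each $\theta>1$
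\begin{equation}\label{DHW}
 \|D^\alpha u\|_p\le C_\theta\big[\theta M_*+K_\theta(1+A^{1/s})^{n+1}\big]^m
 \frac{m!}{(\log(m+e))^{(1-\kappa)m}}.
\end{equation}
Periodic examples in \cite{DHW} show, for $p=\infty$, that the power of the logarithm cannot be raised and that $\theta<1$ is impossible. To our knowledge, \eqref{DHW} is the best estimate available.

Several questions remain. The parameters $\theta$ and $K_\theta$ leave an uncertainty that is exponential in $m$. The case $\theta=1$ is undecided. No lower bound is given for $p<\infty$, and \eqref{DHW} does not distinguish between multi-indices of the same length. We settle these questions by estimating from both sides the best constants
\[
 \cD_p(\alpha;A,M)=\sup\big\{\|D^\alpha u\|_p:\ \|u\|_p=1,\ u\text{ solves \eqref{eq} for some }V\in\cV(A,M)\big\}
\]
and $\cD_{p,m}(A,M)=\max_{|\alpha|=m}\cD_p(\alpha;A,M)$. Throughout, $n\ge1$, $s>0$ and $1\le p\le\infty$ are arbitrary. A function $u\in L^p(\R^n)$ is a solution if $\int u\,\Lambda^s\phi=\int Vu\phi$ for all Schwartz functions $\phi$.

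\subsection{Two-sided derivative estimates}

Define
\[
 E(r)=\sum_{k\ge0}\frac{r^k}{(k!)^{1-\kappa}},\qquad
 N_{A,M}(t)=\big(AE(Mt)\big)^{1/s},\qquad S_{A,M}(t)=\int_0^tN_{A,M}(\tau)\,d\tau,
\]
and
\begin{equation}\label{defB}
 \cB_m(A,M)=m!\,\min_{t>0}\,t^{-m}e^{S_{A,M}(t)},\qquad m\ge1.
\end{equation}
The minimum is attained at the unique root of $tN_{A,M}(t)=m$. Our main theorem identifies $\cD_{p,m}$ with this explicit quantity, up to a power of $m$.

\begin{theorem}[The best constant up to a polynomial factor]\label{main}
\leavevmode
\begin{enumerate}
\item[(i)] There is $C=C(n,s)$ such that $\cD_{p,m}(A,M)\le(m+1)^C\,\cB_m(A,M)$ for all $m\ge1$.
\item[(ii)] There is $C=C(n,s,\kappa)$ such that $\cD_{p,m}(A,M)\ge m^{-C}\,\cB_m(A,M)$ for all $m\ge C+a+a^{-1}$.
\end{enumerate}
In particular, for fixed $A,M$ and $m\to\infty$,
\begin{equation}\label{asymp}
 \cD_{p,m}(A,M)=\frac{M_*^m\,m!}{\big(\log m-\varrho\log\log m+O(1)\big)^{(1-\kappa)m}}.
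\end{equation}
\end{theorem}

Parts (i) and (ii) are much more precise than \eqref{asymp}: they determine $\log\cD_{p,m}$ with error $O(\log m)$, whereas the error in \eqref{DHW} is of order $m$. As an illustration, let $\kappa=0$ and $n=s=A=M=1$. Then $u=\exp(e^{ix}-1)$ is a solution with $V=e^{ix}$, its $m$th derivative has the $m$th Bell number as its supremum norm, and \eqref{defB} is the usual saddle-point bound for that number.

Since the constants in Theorem \ref{main} do not depend on $A$ and $M$, we can decide the endpoint of \eqref{DHW}. Note that $\varrho\le1$ exactly when $\kappa=0$ or $s\ge1/2$.

\begin{theorem}[The endpoint $\theta=1$]\label{endpoint}
There are $C,K>0$, depending only on $n,s,\kappa$, such that the following hold for all $A,M>0$ and $m\ge1$.
\begin{enumerate}
\item[(i)] If $\kappa=0$ or $s\ge1/2$, then
\[
 \cD_{p,m}(A,M)\le C\big[M_*+KA^{1/s}\big]^m\frac{m!}{(\log(m+e))^{(1-\kappa)m}}.
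\]
\item[(ii)] If $\kappa>0$ and $s<1/2$, the same bound holds with $KM^{1-1/\varrho}A^{1/(s\varrho)}$ added inside the bracket. For $A=1$ and $M\to\infty$, this term cannot be replaced by $o(M^{1-1/\varrho})$. Thus \eqref{DHW} is false for $\theta=1$.
\end{enumerate}
\end{theorem}

By Young's inequality, Theorem \ref{endpoint} implies \eqref{DHW} in all cases, with $A^{1/s}$ in place of $(1+A^{1/s})^{n+1}$ and with constants independent of $p$. The next result shows that for $\kappa>0$ mixed derivatives obey smaller bounds than pure ones, by a factor as small as $n^{-\kappa m(1+o(1))}$.

\begin{theorem}[Individual multi-indices]\label{mixed}
For fixed $A,M$, and uniformly in $\alpha$ as $m=|\alpha|\to\infty$,
\[
 \cD_p(\alpha;A,M)=\big(M_*+o(1)\big)^m\,\frac{(\alpha!)^\kappa(m!)^{1-\kappa}}{(\log m)^{(1-\kappa)m}}.
\]
\end{theorem}

\subsection{Growth in the complex domain}

All our upper bounds follow from one inequality, which puts no restriction on the growth rate of the potential in the imaginary directions. For a function $f$ on $\mathbb C^n$ and $y\in\R^n$, write $f_y(x)=f(x+iy)$. Let $\cH^p$ be the space of entire functions with $\sup_{|y|\le R}\|f_y\|_p<\infty$ for every $R$.

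\begin{theorem}[WKB bound in $L^p$]\label{growth}
Let $V\in\cH^\infty$ and let $u\in L^p(\R^n)$ solve \eqref{eq}. Then $u\in\cH^p$. Let $y:[0,T]\to\R^n$ be $1$-Lipschitz, and let $N:[0,T]\to(0,\infty)$ be continuous and nondecreasing, with $\|V_{y(t)}\|_\infty\le N(t)^s$. Then, with $C=C(n,s)$,
\begin{equation}\label{WKB}
 \|u_{y(T)}\|_p\le C\min\Big\{\frac{N(T)}{N(0)},\,1+TN(T)\Big\}^{C}
 \exp\Big(\int_0^TN(t)\,dt\Big)\|u_{y(0)}\|_p.
\end{equation}
\end{theorem}

The essential feature is that the integral appears with coefficient exactly one.

\subsection{Invariant classes}

Let $1=L_0=L_1\le L_2\le\cdots\to\infty$. As in \cite{DHW}, we write $f\in\cU_L^p$ if $\|D^\alpha f\|_p\le CB^{|\alpha|}|\alpha|!\,L_{|\alpha|}^{-|\alpha|}$ for some $B,C$ and all $\alpha$. Call $L$ \emph{invariant} if, for all $p$ and all $V\in\cU_L^\infty$, every $L^p$ solution of \eqref{eq} lies in $\cU_L^p$. A sufficient condition for invariance is given in \cite[Section 5]{DHW}, under three hypotheses on Fourier decay and Legendre transforms. We obtain a necessary and sufficient condition, assuming only that
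\begin{equation}\label{reg}
 L_j/j\le C_L\,L_k/k,\qquad j\ge k\ge1.
\end{equation}
The power, logarithmic and iterated-logarithm weights considered in \cite{DHW} satisfy \eqref{reg}.

\begin{theorem}[Characterization of invariance]\label{invariant}
Assume \eqref{reg} and put $\widetilde L_m=L_{\lfloor\log(m+e)\rfloor}$. If $V\in\cU_L^\infty$, then every $L^p$ solution of \eqref{eq} lies in $\cU^p_{\widetilde L}$. Conversely, there are $V\in\cU_L^\infty$, a bounded solution $u$ and $c>0$ such that $\|\partial_1^mu\|_\infty\ge c^mm!\,\widetilde L_m^{-m}$ for all large $m$. Hence $L$ is invariant if and only if $L_m=O(\widetilde L_m)$.
\end{theorem}

\subsection{Strategy of proof}

The proof in \cite{DHW} fixes an exponential Fourier weight and absorbs the high frequencies in one step. This compares $u_y$ directly with $u$, so the largest relevant frequency is paid for along the whole segment from $0$ to $y$. We compare $u_y$ with nearby complex translates instead.

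To do so in $L^p$ without losing a constant at each step, we write $\Lambda^{-s}$ as an integral of the heat operators $e^{r\Delta}$ and shift the contour in each Gaussian convolution by about $2rN(t)$. When $N$ is constant, the resulting kernel is a Gamma density, of mass exactly one. In general its excess mass is controlled by increments of $\log N$, and these telescope. Cauchy's inequalities then give the derivative bounds.

For the lower bounds we use a measure with moments $(k!)^\kappa$ to build a potential that nearly saturates the inequalities defining $\cV(A,M)$. A small perturbation, chosen by the Krein--Rutman theorem, produces an integrable solution with nonnegative Fourier transform. After exponential tilting this transform is a probability density. Differentiating the equation in the tilt parameter gives a variance identity, which locates the density precisely enough to reverse the upper bound.

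\subsection{Connections with earlier work}

For second order ordinary differential equations, bounds such as \eqref{WKB} belong to the complex WKB method \cite{Olver}. One may also view \eqref{WKB} as an Agmon estimate \cite{Agmon} in momentum space; see \cite{Nakamura} for pseudodifferential Agmon estimates in $L^2$. The qualitative fact that entire periodic potentials have entire eigenfunctions appears in \cite{CKL}. Our proof that $u\in\cH^p$ is a variant of the frequency splitting used there and in \cite{DHW}. The idea of obtaining lower bounds from potentials with positive one-sided spectrum is taken from \cite[Section 4]{DHW}. The example $\exp(e^{ix})$ is analyzed by Cauchy's formula in \cite{DW}. We do not treat the gradient terms of \cite{DW} or the general multipliers of \cite{DHW}.

Besides textbook facts, we use three known results.
\begin{itemize}
\item \emph{Le Roy's formula} (see \cite[Chapter 8]{Olver}): for each $\sigma>0$ there is $c_\sigma>0$ with
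\begin{equation}\label{LeRoy}
 \sum_{k\ge0}\frac{r^k}{(k!)^\sigma}\sim c_\sigma\,r^{(1-\sigma)/(2\sigma)}\exp(\sigma r^{1/\sigma}),\qquad r\to+\infty.
\end{equation}
\item \emph{Urbanik's measure} (see \cite{BL}): there is a probability measure $\mu$ on $[0,\infty)$ with $\int\lambda^k\,d\mu=(k!)^\kappa$ for all $k\ge0$. For $\kappa=0$ it is the unit mass at $1$. Thus $E(r)=\int e^{r\lambda}\,d\mu(\lambda)$ for $r\in\R$.
\item \emph{The Krein--Rutman theorem} \cite{KR}: a compact positivity-preserving operator on $L^1$ with spectral radius $r>0$ has a nonnegative eigenfunction with eigenvalue $r$.
\end{itemize}

Section \ref{sec-growth} proves Theorem \ref{growth}. Section \ref{sec-upper} derives the upper bounds in Theorems \ref{main}--\ref{mixed}, and Section \ref{sec-lower} proves the matching lower bounds. Theorem \ref{invariant} is proved in Section \ref{sec-inv}.

\section{Proof of Theorem \ref{growth}}\label{sec-growth}

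We first turn \eqref{eq} into an integral equation that holds on every horizontal plane. We then derive a one-step inequality and iterate it. In this section $C$ depends only on $n$ and $s$.

\subsection{An integral form of the equation}

By the mean value property, functions in $\cH^p$ are bounded on every tube $\{|\operatorname{Im}z|\le R\}$. By Cauchy's inequalities, $y\mapsto f_y$ is continuous into $L^p$ for $f\in\cH^p$.

\begin{lemma}[Shifted heat kernel]\label{heat}
For $f\in\cH^p$, $r>0$ and $y,y'\in\R^n$,
\[
 \|e^{r\Delta}f_y\|_p\le e^{|y-y'|^2/(4r)}\|f_{y'}\|_p.
\]
\end{lemma}

\begin{proof}
Let $g(z)=(4\pi r)^{-n/2}e^{-z\cdot z/(4r)}$. Shifting the contour gives $g*f_y=g_{y-y'}*f_{y'}$. Since $|g_h(x)|=e^{|h|^2/(4r)}g(x)$, Young's inequality applies.
\end{proof}

We need the following standard criterion. If $\sigma$ is smooth away from $0$ and, for all $\beta$,
\begin{equation}\label{symbol}
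 |\partial^\beta(\sigma(\xi)-\sigma(0))|\le C_\beta|\xi|^{s-|\beta|}\quad(|\xi|\le1),\qquad
 |\partial^\beta\sigma(\xi)|\le C_\beta|\xi|^{-s-|\beta|}\quad(|\xi|\ge1),
\end{equation}
then $\sigma$ is the Fourier transform of an $L^1$ function. Indeed, the piece of $\sigma-\sigma(0)e^{-|\xi|^2}$ at $|\xi|\simeq2^j$ has a kernel of $L^1$ norm $O(2^{-s|j|})$.

For $R>0$, define
\[
 J_R=\frac1{\Gamma(s/2)}\int_0^Rr^{s/2-1}e^{r\Delta}\,dr,\qquad
 \Psi(\xi)=\frac1{\Gamma(s/2)}\int_{|\xi|^2}^\infty r^{s/2-1}e^{-r}\,dr,
\]
and let $P_R$ be the multiplier with symbol $\Psi(\sqrt R\,\xi)$. The kernel of $J_R$ has $L^1$ norm $R^{s/2}/\Gamma(1+s/2)$. The function $1-\Psi$ is $|\xi|^s$ times an entire function of $|\xi|^2$, and $e^{|\xi|^2/2}\Psi$ decays rapidly together with its derivatives. Hence $e^{|\xi|^2/2}\Psi$ satisfies \eqref{symbol}, and $P_R$ is the product of $e^{R\Delta/2}$ and a convolution whose kernel has $L^1$ norm at most $C$. In particular $P_RL^p\subset\cH^p$, and Lemma \ref{heat} gives
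\begin{equation}\label{PR}
 \|P_Rf_y\|_p\le Ce^{|y-y'|^2/(2R)}\|f_{y'}\|_p,\qquad f\in\cH^p.
\end{equation}

\begin{lemma}[Integral equation]\label{integral}
If $V\in\cH^\infty$ and $u\in L^p$ solves \eqref{eq}, then $u\in\cH^p$ and
\begin{equation}\label{inteq}
 u_y=P_Ru_y+J_R(V_yu_y),\qquad R>0,\quad y\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
For $0<\varepsilon<R$, the kernel of $J_R-J_\varepsilon$ is a Schwartz function, and $\Lambda^s(J_R-J_\varepsilon)=P_\varepsilon-P_R$. The equation therefore gives $P_\varepsilon u-P_Ru=(J_R-J_\varepsilon)(Vu)$. Letting $\varepsilon\to0$ in the sense of distributions yields \eqref{inteq} for $y=0$.

Fix $d>0$. Let $X$ be the Banach space of holomorphic functions on $\{|\operatorname{Im}z|<d\}$ with finite norm $\sup_{|y|<d}\|f_y\|_p$. Convolution in $x$ with an $L^1$ kernel acts on $X$, with norm at most that of the kernel. So for small $R$ the map $f\mapsto P_Ru+J_R(Vf)$ is a contraction both on $X$ and on $L^p$. Its fixed point in $X$ restricts on $\R^n$ to its fixed point in $L^p$, which is $u$. As $d$ is arbitrary, $u\in\cH^p$. For every $R$, identity \eqref{inteq} now extends from $y=0$ to all $y$ by analytic continuation.
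\end{proof}

\subsection{A one-step inequality}

Put $K=s+4$ and
\[
 F(t)=\|u_{y(t)}\|_p,\quad \Phi(t)=N(t)^K\exp\int_0^tN,\quad q=\frac F\Phi,\quad Q(t)=\max_{[0,t]}q.
\]
For $h\ge0$ define
\[
 \nu_t(h)=\begin{cases}N\big(t-h/N(t)\big)/N(t),&h\le tN(t),\\ 0,&h>tN(t),\end{cases}
 \qquad
 \varepsilon(t)=\int_1^\infty\big(1-\nu_t(2\rho)\big)\frac{d\rho}{\rho^3}.
\]

\begin{lemma}\label{step}
If $tN(t)<2$, then $q(t)\le Cq(0)$. If $tN(t)\ge2$ and $q(t)=Q(t)$, then
\[
 q(t)\le\big(1+C\varepsilon(t)\big)\,Q\big(t-1/N(t)\big).
\]
\end{lemma}

\begin{proof}
Write $\lambda=N(t)$, $\tau=t\lambda$ and $\nu=\nu_t$. If $\tau<2$, apply \eqref{inteq} with $R=c\lambda^{-2}$, where $c^{s/2}=\Gamma(1+s/2)/2$. The second term has norm at most $F(t)/2$, and by \eqref{PR} the first has norm at most $CF(0)$. Since $\Phi$ is increasing, $q(t)\le Cq(0)$.

Let $\tau\ge2$. Because $N$ is nondecreasing,
\begin{equation}\label{ratio}
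 \frac{\Phi(t-h/\lambda)}{\Phi(t)}\le\nu(h)^Ke^{-h\nu(h)}\le K^Kh^{-K},\qquad0<h\le\tau.
\end{equation}
Apply \eqref{inteq} with $R=t^2$ and substitute $r=\rho/\lambda^2$. Use \eqref{PR} with $y'=y(0)$. For each $\rho$, use Lemma \ref{heat} for $f=Vu$ with $y'=y(t-h/\lambda)$, where $h=h(\rho)\in(0,\tau]$ is at our disposal. Since $\|V_{y'}\|_\infty\le\lambda^s$, we obtain
\begin{equation}\label{renewal}
 q(t)\le C\tau^{-K}q(0)+\frac1{\Gamma(s/2)}\int_0^{\tau^2}\rho^{s/2-1}I(\rho)\,q(t-h/\lambda)\,d\rho,
\end{equation}
where $I(\rho)=e^{h^2/(4\rho)}\nu(h)^Ke^{-h\nu(h)}$. Put $d=1-\nu(2\rho)$ and choose $h$ as follows.
\begin{itemize}
\item If $\rho\le1$, take $h=2\rho$. Then $h\le K$, so $x^Ke^{-hx}$ increases on $[0,1]$, and $I(\rho)\le e^{-\rho}$.
\item If $\rho>1$ and $d\le1/4$, then $2\rho\le\tau$, and we again take $h=2\rho$. Now
$I(\rho)\le e^{-\rho+2\rho d}\le e^{-\rho}+2\rho d\,e^{-\rho/2}$.
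\item If $\rho>1$ and $d>1/4$, take $h=\sqrt\rho$. By \eqref{ratio}, $I(\rho)\le Cd\,\rho^{-K/2}$.
\end{itemize}
Thus for $\rho>1$ we have $h\ge1$ and $\rho^{s/2-1}I(\rho)\le\rho^{s/2-1}e^{-\rho}+Cd\,\rho^{-3}$. Also $\tau^{-K}\le\tau^{-2}\le\varepsilon(t)$, because $\nu(2\rho)=0$ for $\rho>\tau/2$. Set
\[
 \pi_0=\frac1{\Gamma(s/2)}\int_0^1\rho^{s/2-1}e^{-\rho}\,d\rho<1.
\]
Then \eqref{renewal} gives
\[
 q(t)\le\pi_0Q(t)+\big(1-\pi_0+C\varepsilon(t)\big)Q(t-1/\lambda).
\]
Since $Q(t)=q(t)$, we may subtract the first term and divide by $1-\pi_0$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{growth}]
Let $t_0$ maximize $q$ on $[0,T]$. As long as $t_jN(t_j)\ge2$, let $t_{j+1}$ maximize $q$ on $[0,t_j-1/N(t_j)]$. Each step has length at least $1/N(T)$, so the process stops at an index $J$ with $t_JN(t_J)<2$. We have $q(t_j)=Q(t_j)$ for each $j$, and Lemma \ref{step} gives
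\begin{equation}\label{product}
 q(T)\le q(t_0)\le Cq(0)\exp\Big(C\sum_{j<J}\varepsilon(t_j)\Big).
\end{equation}
Let $h>0$ and $k=\lceil h\rceil$. If $j+k\le J$, then $0\le t_{j+k}\le t_j-k/N(t_j)$, and therefore
\[
 1-\nu_{t_j}(h)\le1-\frac{N(t_{j+k})}{N(t_j)}\le\log N(t_j)-\log N(t_{j+k}).
\]
At most $k$ indices $j<J$ have $j+k>J$. Summing in $j$,
\[
 \sum_{j<J}\big(1-\nu_{t_j}(h)\big)\le\lceil h\rceil\Big(1+\log\frac{N(T)}{N(0)}\Big).
\]
Put $h=2\rho$ and integrate against $\rho^{-3}d\rho$ over $(1,\infty)$. Then \eqref{product} becomes $q(T)\le C(N(T)/N(0))^Cq(0)$. This is \eqref{WKB} with the first entry of the minimum. Applying it to $N+1/T$ gives the second entry.
\end{proof}

\begin{remark}
The power in \eqref{WKB} cannot be dropped in general. Take $n=1$, $V=e^{-ix}$, $u=\sum_k e^{-ikx}/(k!)^s$, $y(t)=t$ and $N(t)=e^{t/s}$. By \eqref{LeRoy}, $\|u_T\|_\infty\simeq N(T)^{(1-s)/2}\exp\int_0^TN$, and the prefactor is unbounded when $s<1$.
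\end{remark}

\section{Proof of the upper bounds}\label{sec-upper}

\subsection{From growth to derivatives}

Cauchy's formula and Minkowski's inequality give, for $u\in\cH^p$ and $r_j\ge0$ with $r_j>0$ whenever $\alpha_j>0$,
\begin{equation}\label{Cauchy}
 \|D^\alpha u\|_p\le\alpha!\,r^{-\alpha}\sup_{|y_j|\le r_j}\|u_y\|_p.
\end{equation}
Let $m=|\alpha|\ge1$. The multinomial expansion of $(\sum_j\alpha_j/m)^{|\beta|}=1$ shows that
\begin{equation}\label{multi}
 (\alpha/m)^\beta\le\frac{\beta!}{|\beta|!}\quad\text{for all }\beta,\qquad
 (\alpha/m)^\alpha\ge(m+1)^{-n}\frac{\alpha!}{m!}.
\end{equation}
The second inequality holds because, for $|\beta|=m$, the expansion has at most $(m+1)^n$ terms and the largest is the one with $\beta=\alpha$. Taking $r=t\alpha/m$ in \eqref{Cauchy}, we get
\begin{equation}\label{Cauchy1}
 \|D^\alpha u\|_p\le(m+1)^n\,m!\,t^{-m}\sup_{|y|_1\le t}\|u_y\|_p,\qquad|y|_1=\sum_j|y_j|.
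\end{equation}
By Taylor's formula, every $V\in\cV(A,M)$ lies in $\cH^\infty$, and
\begin{equation}\label{Taylor}
 \|V_y\|_\infty\le A\sum_\beta\frac{M^{|\beta|}|y^\beta|}{(\beta!)^{1-\kappa}}\le AE(M|y|_1).
\end{equation}
Here we used $(\beta!)^\kappa\le(|\beta|!)^\kappa$ and the multinomial theorem.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $tN_{A,M}(t)=m$ and $|y|_1\le t$. By \eqref{Taylor}, Theorem \ref{growth} applies to the path $\tau\mapsto\tau y/t$, $0\le\tau\le t$, with $N=N_{A,M}$. It gives
\[
 \|u_y\|_p\le C(m+1)^Ce^{S_{A,M}(t)}\|u\|_p.
\]
Now use \eqref{Cauchy1}.
\end{proof}

\begin{proposition}[Mixed derivatives]\label{uppermixed}
For every $\theta>1$ there is $C_\theta=C_\theta(n,s)$ such that, with $C=C(n,s)$ and $m=|\alpha|\ge1$,
\[
 \cD_p(\alpha;A,M)\le(m+1)^C(\alpha!/m!)^\kappa\,\cB_m(C_\theta A,\theta M).
\]
\end{proposition}

\begin{proof}
Put $c_\theta=\sup_k(k+1)^n\theta^{-k}$ and $C_\theta=n^{s/2}c_\theta$. Let $tN_{C_\theta A,\theta M}(t)=m$ and $r_j=t(\alpha_j/m)^{1-\kappa}$. If $|y_j|\le r_j$ for all $j$ and $0\le\sigma\le1$, the first inequalities in \eqref{Taylor} and \eqref{multi} give
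\[
 \|V_{\sigma y}\|_\infty\le A\sum_k(k+1)^n\frac{(M\sigma t)^k}{(k!)^{1-\kappa}}\le c_\theta AE(\theta M\sigma t).
\]
Let $T=\sqrt n\,t\ge|y|$. Apply Theorem \ref{growth} to the path $\tau\mapsto\tau y/T$, with $N(\tau)=n^{-1/2}N_{C_\theta A,\theta M}(\tau/\sqrt n)$. Here $TN(T)=m$ and $\int_0^TN=S_{C_\theta A,\theta M}(t)$. Finally use \eqref{Cauchy}, noting that $\alpha!\,r^{-\alpha}\le(m+1)^n(\alpha!)^\kappa(m!)^{1-\kappa}t^{-m}$ by \eqref{multi}.
\end{proof}

\subsection{The size of \texorpdfstring{$\cB_m$}{Bm}}

From here to the end of Section \ref{sec-lower}, constants depend only on $n,s,\kappa$ unless stated otherwise. Substitute $t=z^{1-\kappa}/M_*$, that is, $sz=(1-\kappa)(Mt)^{1/(1-\kappa)}$, and write $S(z)$ for $S_{A,M}(t)$. By \eqref{LeRoy} and $dt/t=(1-\kappa)\,dz/z$, for all $z>0$,
\begin{equation}\label{tN}
 tN_{A,M}(t)\simeq a\,z^{1-\kappa}(1+z)^{\frac\kappa{2s}}e^z,\qquad
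 S(z)\le Ca\,z^{1-\kappa}(1+z)^{\frac\kappa{2s}-1}e^z.
\end{equation}
Moreover,
\begin{equation}\label{Bz}
 \cB_m(A,M)=M_*^m\,m!\,\min_{z>0}z^{-(1-\kappa)m}e^{S(z)}.
\end{equation}
At the minimizer $z_m$ we have $tN_{A,M}(t)=m$. For fixed $A,M$, it follows from \eqref{tN} that $z_m=\log m-\varrho\log\log m+O(1)$ and $0\le S(z_m)\le Cm/z_m$. A factor $e^{O(m/z_m)}$ in \eqref{Bz} amounts to a bounded change of $z_m$ in $z_m^{-(1-\kappa)m}$. Hence
\begin{equation}\label{Basymp}
 \cB_m(A,M)=M_*^m\,m!\,\big(\log m-\varrho\log\log m+O(1)\big)^{-(1-\kappa)m},
\end{equation}
where the $O(1)$ depends also on $a$. Factors $m^{\pm C}$ are absorbed in the same way. So \eqref{asymp} follows from parts (i) and (ii) of Theorem \ref{main}.

\begin{proof}[Proof of the upper bounds in Theorem \ref{endpoint}]
Put $\ell=\log(m+e)$, $\sigma=\max\{1,\varrho\}$ and $\epsilon=a+a^{1/\sigma}$, so that $a\le\epsilon^\sigma$. Note that $M\epsilon=A^{1/s}+M^{1-1/\sigma}A^{1/(s\sigma)}$. By Theorem \ref{main}(i) and \eqref{Bz}, it suffices to find $z>0$ with
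\begin{equation}\label{goal}
 (m+1)^C(\ell/z)^{(1-\kappa)m}e^{S(z)}\le C'(1+K\epsilon)^m.
\end{equation}
Let $c_0\in(0,1)$ be a small constant.

Suppose first that $\epsilon\ell\le c_0$, and take $z=\ell+1$. Then $a\ell^\sigma\le c_0$, so \eqref{tN} gives $S(z)\le Cc_0m/\ell$. Also $(\ell/z)^{(1-\kappa)m}\le e^{-(1-\kappa)m/(2\ell)}$. For small $c_0$, the left side of \eqref{goal} is at most $(m+1)^Ce^{-(1-\kappa)m/(4\ell)}$, which is bounded.

Suppose next that $\epsilon\ell>c_0$, and take $z=\ell(1+\epsilon)^{-1/(1-\kappa)}$. Then $(\ell/z)^{(1-\kappa)m}=(1+\epsilon)^m$. If $\epsilon\le1$, then $z\le\ell-\epsilon\ell/2$, and
\[
 S(z)\le C\epsilon\,(\epsilon\ell)^{\sigma-1}e^{-\epsilon\ell/2}\,m\le C\epsilon m.
\]
If $\epsilon>1$, then $z\le\ell/2$ and $az^{1-\kappa}\le\ell$, so $S(z)\le C\ell^Ce^{\ell/2}\le Cm$. In both cases $\log(m+1)\le Cm/\ell\le C\min\{\epsilon,1\}m$. Hence the left side of \eqref{goal} is at most $\big((1+\epsilon)e^{C\min\{\epsilon,1\}}\big)^m\le(1+K\epsilon)^m$.
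\end{proof}

\section{Sharpness of the estimates}\label{sec-lower}

One construction gives all the lower bounds. Its solution lies in $L^1\cap L^\infty$, so it serves for every $p$ at once.

\subsection{Nearly extremal solutions}

\begin{proposition}\label{lower}
Given $\alpha$ with $|\alpha|=m$, define $b\in\R^n$ by $b_j=(\alpha_j/m)^\kappa$ if $\alpha_j>0$, and $b_j=0$ otherwise. There is $C=C(n,s,\kappa)$ such that, for $m\ge C+a+a^{-1}$,
\[
 \cD_p(\alpha;A,M)\ge m^{-C}(\alpha!/m!)^\kappa\,\cB_m(|b|^{-s}A,M).
\]
\end{proposition}

\begin{proof}
Replacing $(A,M)$ by $(\lambda^sA,\lambda M)$ multiplies both $\cD_p(\alpha)$ and $\cB_m$ by $\lambda^m$ and leaves $a$ unchanged. We may thus assume that $M=1$, $A=a^s$, $1/m\le a\le m$, and that $m$ is large in terms of $n,s,\kappa$. Since $\alpha_j/m\le b_j\le1$, we have $n^{-1/2}\le|b|\le n^{1/2}$. Put
\[
 \omega=b/|b|,\qquad\delta=m^{-9-2/s},\qquad A'=A+\delta^s\le2A.
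\]
We write $\widehat f(x)=\int e^{-ix\cdot\xi}f(\xi)\,d\xi$.

\smallskip\noindent\emph{Step 1: construction of the solution.}
Fix an even function $0\le\chi\in C_c^\infty(\{|\xi|<1\})$ with $\chi(0)>0$ and $\int\chi=1$, and let $\chi_\delta=\delta^{-n}\chi(\cdot/\delta)$. With Urbanik's measure $\mu$, define
\[
 w_0=\delta^s\chi_\delta,\qquad w_1(\xi)=A'\int\chi_\delta(\xi-\lambda b-\omega/m)\,d\mu(\lambda),\qquad
 \mathcal T_jf=\frac{w_j*f}{|\xi|^s+\delta^s}.
\]
The operators $\mathcal T_0,\mathcal T_1$ are bounded on $L^1(\R^n)$ and preserve positivity. By the Kolmogorov--Riesz criterion, $\mathcal T_0$ is compact. For the ball $B=\{|\xi|\le\delta\}$, scaling gives $\mathcal T_0\mathbf 1_B\ge c\mathbf 1_B$, with $c>0$ independent of $\delta$.

On the support of $w_1$ we have $\omega\cdot\xi\ge1/(2m)$. A sequence of points whose increments lie in this support therefore visits $\{|\xi|\le R\}$ at most $4mR+1$ times. Writing $\mathcal T_1^k$ as an iterated integral, we get $\limsup_k\|\mathcal T_1^k\|^{1/k}\le A'R^{-s}$ for every $R\ge1$. So $\mathcal T_1$ has spectral radius zero.

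The operator $(I-\mathcal T_1)^{-1}\mathcal T_0=\sum_{k\ge0}\mathcal T_1^k\mathcal T_0$ is compact and dominates $\mathcal T_0$, so its spectral radius is at least $c$. Call this radius $1/\gamma$; then $0<\gamma\le C$. The Krein--Rutman theorem provides $f\ge0$ with $\int f=1$ and
\begin{equation}\label{feq}
 (|\xi|^s+\delta^s)f=w*f,\qquad w=w_1+\gamma w_0.
\end{equation}
Hence $u=\widehat f$ solves \eqref{eq} with $V=\widehat w-\delta^s$, and $\|u\|_\infty=1$.

We have $u=(\Lambda^s+\delta^s)^{-1}(\widehat wu)$ and $|\widehat w(x)|\le CA|\widehat\chi(\delta x)|$. Since $(1+|\xi|^s)^{-1}$ satisfies \eqref{symbol}, it follows that $\|u\|_1\le CA\delta^{-s-n}$. Therefore
\begin{equation}\label{unorm}
 \|u\|_p\le m^C,\qquad1\le p\le\infty.
\end{equation}

\smallskip\noindent\emph{Step 2: the class of the potential.}
By \eqref{multi}, $\int(\lambda b)^{\beta}\,d\mu=b^\beta(|\beta|!)^\kappa\le(\beta!)^\kappa$ for all $\beta$. The binomial theorem then gives
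\[
 \int|\xi^\beta|\,w_1\,d\xi\le A'\int\prod_j(\lambda b_j+2/m)^{\beta_j}\,d\mu\le A'(1+2/m)^{|\beta|}(\beta!)^\kappa.
\]
The remaining terms of $V$ contribute at most $(1+\gamma)\delta^s$ to $\|D^\beta V\|_\infty$. Since $\delta^s\le m^{-2}A$, we have $A+(2+\gamma)\delta^s\le(1+2/m)^sA$ for large $m$. Thus $V\in\cV\big((1+2/m)^sA,1+2/m\big)$. By scaling and \eqref{unorm},
\begin{equation}\label{reduce}
 \cD_p(\alpha;A,1)\ge(1+2/m)^{-m}\frac{\|D^\alpha u\|_p}{\|u\|_p}\ge m^{-C}\|D^\alpha u\|_p.
\end{equation}

\smallskip\noindent\emph{Step 3: the tilted densities.}
By Theorem \ref{growth}, $u$ is entire. A probability density with an entire characteristic function has all exponential moments, so
\[
 G(y):=\int e^{y\cdot\xi}f(\xi)\,d\xi=u(iy)=\|u_y\|_\infty<\infty.
\]
Let $\av{\cdot}_t$ denote the mean with respect to the probability density $e^{t\omega\cdot\xi}f(\xi)/G(t\omega)$. The function $H(y)=\int e^{y\cdot\xi}\chi\,d\xi$ increases along rays from the origin and satisfies $1\le H(y)\le e^{|y|}$. We have
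\begin{equation}\label{wiy}
 \widehat w(iy)=H(\delta y)\big[A'e^{\omega\cdot y/m}E(b\cdot y)+\gamma\delta^s\big],\qquad
 \|V_y\|_\infty\le\widehat w(iy)+\delta^s.
\end{equation}
For $t\ge0$ set $\nu(t)=V(it\omega)^{1/s}$. By \eqref{wiy}, $\nu$ is smooth and increasing, and
\begin{equation}\label{nuN}
 \nu(t)\ge N_{A,|b|}(t)\ge a\ge1/m\ge\delta.
\end{equation}
Integrating \eqref{feq} against $e^{t\omega\cdot\xi}$ gives the first identity below. Differentiating it in $t$ gives the second:
\begin{equation}\label{identities}
 \av{|\xi|^s}_t=\nu^s,\qquad\av{(|\xi|^s-\nu^s)\,\omega\cdot\xi}_t=s\nu^{s-1}\nu'.
\end{equation}

Define $T>0$ by $T\nu(T)=m$. We claim that
\begin{equation}\label{sizes}
 \nu(T)\le Cm,\qquad T\le C\log m,\qquad T\nu'(T)/\nu(T)\le C\log m.
\end{equation}
If $T\ge1$ then $\nu(T)\le m$, and otherwise $\nu(T)\le\nu(1)\le Ca\le Cm$. With $r=|b|T$, it follows that $r\le\log E(r)\le\log(\nu(T)^s/A)\le C\log m$. The function $\log E$ is convex, so by \eqref{LeRoy}
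\[
 r(\log E)'(r)\le\log E(2r)\le C\big(1+\log E(r)\big)\le C\log m.
\]
Finally, \eqref{wiy} and $\widehat w(it\omega)\le2\nu^s$ give $s\nu'(T)/\nu(T)\le2\big(\delta+1/m+|b|(\log E)'(r)\big)$. This proves \eqref{sizes}.

\smallskip\noindent\emph{Step 4: concentration near the ray through $\omega$.}
Put $\zeta(\xi)=|\xi|-\omega\cdot\xi\ge0$. We show that
\begin{equation}\label{zeta}
 \av\zeta_t\le m^{-6},\qquad\av{|\xi|^s\zeta}_t\le6m^{-6}\nu(t)^s,\qquad0\le t\le T.
\end{equation}
Let $t_*=m\log(A/\delta^s)\le Cm\log m$. For $|y|\le2/\delta$, \eqref{wiy} gives
\[
 \|V_y\|_\infty\le C\nu(T)^s\quad\text{if }\omega\cdot y\le T,\qquad
 \|V_y\|_\infty\le C\delta^s\quad\text{if }\omega\cdot y\le-t_*.
\]
Let $v$ be a unit vector with $v\cdot\omega\le0$. Apply Theorem \ref{growth}, with $p=\infty$ and a constant majorant $N$, to each of the three segments
\[
 t\omega\ \longrightarrow\ -t_*\omega\ \longrightarrow\ -t_*\omega+v/\delta\ \longrightarrow\ t\omega+v/\delta.
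\]
They all lie in $\{|y|\le2/\delta\}$. The first and third have length at most $T+t_*$ and admit $N=C\nu(T)$. The second has length $1/\delta$ and admits $N=C\delta$. Hence
\[
 \log\av{e^{v\cdot\xi/\delta}}_t=\log\frac{G(t\omega+v/\delta)}{G(t\omega)}\le C+C(T+t_*)\nu(T)\le Cm^2\log m.
\]
By Jensen's inequality,
\[
 \av{(v\cdot\xi)_+}_t\le\delta\log\big(1+\av{e^{v\cdot\xi/\delta}}_t\big)\le C\delta m^2\log m.
\]
If $v_2,\dots,v_n$ is an orthonormal basis of $\omega^\perp$, then $\zeta\le2(-\omega\cdot\xi)_++\sum_j|v_j\cdot\xi|$. This proves the first bound in \eqref{zeta}.

The function $\zeta$ is subadditive and is at most $2\delta$ on the support of $w$. Integrating \eqref{feq} against $\zeta e^{t\omega\cdot\xi}$ therefore gives $\av{|\xi|^s\zeta}_t\le(\nu^s+\delta^s)(\av\zeta_t+2\delta)$. This proves the second bound.

\smallskip\noindent\emph{Step 5: radial concentration and growth.}
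Put $Z=|\xi|/\nu(t)$ and $d(Z)=(Z^s-1)(Z-1)\ge0$. By \eqref{identities} and \eqref{zeta},
\[
 \nu^{s+1}\av{d(Z)}_t=\av{(|\xi|^s-\nu^s)(\omega\cdot\xi+\zeta)}_t\le s\nu^{s-1}\nu'+6m^{-6}\nu^s,
\]
that is,
\begin{equation}\label{variance}
 \nu\,\av{d(Z)}_t\le s\nu'/\nu+6m^{-6},\qquad0\le t\le T.
\end{equation}
For all $Z\ge0$,
\begin{equation}\label{elementary}
 Z-1\ge\frac{Z^s-1}s-Cd(Z),\qquad d(Z)\ge c\min\{1,(Z-1)^2\}.
\end{equation}
Indeed, the quotients of $(Z^s-1)/s-(Z-1)$ and of $\min\{1,(Z-1)^2\}$ by $d(Z)$ extend continuously to $[0,\infty)$ and tend to zero at infinity.

Since $\av{Z^s}_t=1$, the first inequality in \eqref{elementary}, together with \eqref{zeta} and \eqref{variance}, yields
\[
 \frac d{dt}\log G(t\omega)=\nu\av Z_t-\av\zeta_t\ge\nu-C\frac{\nu'}\nu-Cm^{-6}.
\]
Integrating from $G(0)=1$, and using \eqref{nuN} and \eqref{sizes}, we obtain
\begin{equation}\label{Glower}
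 G(T\omega)\ge m^{-C}e^{S_{A,|b|}(T)}.
\end{equation}

From now on $t=T$ and $\nu=\nu(T)=m/T$. By \eqref{variance} and \eqref{sizes}, $\av{d(Z)}_T\le C(\log m)/m$. By \eqref{elementary}, \eqref{zeta} and Markov's inequality, the set
\[
 \Omega=\big\{\xi:\ (Z-1)^2\le C_1(\log m)/m,\ \ \zeta\le4m^{-6}\big\}
\]
satisfies $\av{\mathbf 1_\Omega}_T\ge1/2$, for a suitable constant $C_1$ and large $m$.

\smallskip\noindent\emph{Step 6: the derivative.}
On $\Omega$ we have $|\xi|\ge1/(2m)$, so $\big|\xi/|\xi|-\omega\big|^2=2\zeta/|\xi|\le16m^{-5}$. If $\alpha_j>0$, then $\omega_j\ge1/(m\sqrt n)$, and hence
\begin{equation}\label{coords}
 \Big|\frac{\xi_j}{|\xi|\omega_j}-1\Big|\le\frac1m\qquad\text{on }\Omega.
\end{equation}
Since $\log Z\ge(Z-1)-(Z-1)^2$ for $|Z-1|\le1/2$, on $\Omega$ we get
\begin{equation}\label{pointwise}
 \xi^\alpha e^{-T\omega\cdot\xi}\ge\tfrac14\,\omega^\alpha\nu^mZ^me^{-mZ}
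 \ge m^{-C}\omega^\alpha\Big(\frac m{eT}\Big)^m.
\end{equation}
Choose $0\le\vartheta_0\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and set
\[
 \vartheta(\xi)=\prod_{\alpha_j>0}\vartheta_0\Big(\frac{\xi_j}{\nu\omega_j}-1\Big)\prod_{\alpha_j=0}\vartheta_0\Big(\frac{\xi_j}\nu\Big).
\]
Then $\xi^\alpha\vartheta\ge0$ everywhere. Also $\vartheta=1$ on $\Omega$, by \eqref{coords} and because $\omega_j=0$ when $\alpha_j=0$. Write $\vartheta=\widehat k$. We have $\|k\|_1\le C$ and $\|k\|_\infty\le C\nu^n$, so $\|k\|_{p'}\le m^C$. H\"older's inequality gives
\[
 m^C\|D^\alpha u\|_p\ge\Big|\int k\,D^\alpha u\,dx\Big|=\int\xi^\alpha\vartheta f\,d\xi
 \ge G(T\omega)\,\av{\mathbf 1_\Omega\,\xi^\alpha e^{-T\omega\cdot\xi}}_T.
\]
By \eqref{Glower}, \eqref{pointwise} and Stirling's formula,
\[
 \|D^\alpha u\|_p\ge m^{-C}\omega^\alpha\,m!\,T^{-m}e^{S_{A,|b|}(T)}\ge m^{-C}\omega^\alpha\cB_m(A,|b|)
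 =m^{-C}b^\alpha\,\cB_m(|b|^{-s}A,1).
\]
By \eqref{multi}, $b^\alpha\ge(m+1)^{-n}(\alpha!/m!)^\kappa$. The proposition now follows from \eqref{reduce}.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Take $\alpha=(m,0,\dots,0)$ in Proposition \ref{lower}. Then $|b|=1$ and $\alpha!=m!$.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{endpoint}(ii)]
Here $\varrho>1$. For large $m$, let $\ell=\log(m+e)$, $A=1$ and $M=\ell^\varrho/C_2$, so that $a=C_2\ell^{-\varrho}$. If the constant $C_2$ is large, \eqref{tN} shows that $tN_{A,M}(t)\ge m$ at $z=\ell-1$. So the minimizer in \eqref{Bz} satisfies $z_m\le\ell-1$. Theorem \ref{main}(ii) applies for large $m$ and gives
\[
 \cD_{p,m}(1,M)\,\frac{\ell^{(1-\kappa)m}}{m!}\ge m^{-C}M_*^m\,e^{(1-\kappa)m/\ell}
 \ge m\Big[M_*+\frac{(1-\kappa)M_*}{2\ell}\Big]^m.
\]
Since $M_*/\ell\simeq M^{1-1/\varrho}$ and $M\to\infty$ as $m\to\infty$, no bound with bracket $M_*+o(M^{1-1/\varrho})$ can hold.
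\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
The quantity $\cB_m$ increases with $A$, and $|b|\le\sqrt n$. For large $m$, Propositions \ref{uppermixed} and \ref{lower} therefore give
\[
 m^{-C}\cB_m(n^{-s/2}A,M)\le(m!/\alpha!)^\kappa\,\cD_p(\alpha;A,M)\le(m+1)^C\cB_m(C_\theta A,\theta M).
\]
Apply \eqref{Basymp}, take $m$th roots, let $m\to\infty$, and then let $\theta\downarrow1$.
\end{proof}

\begin{remark}
The potentials in Proposition \ref{lower} are complex-valued, as are the examples in \cite{DHW}, and they depend on $\alpha$. We have not determined the exact power of $m$ in Theorem \ref{main}.
\end{remark}

\section{Invariant classes and proof of Theorem \ref{invariant}}\label{sec-inv}

In this section constants may also depend on $L$ and $V$. Condition \eqref{reg} implies $L_k\le C_Lk$ for $k\ge1$.

\subsection{The transferred weight}

Let $V\in\cU_L^\infty$, with constant $B$. Taylor's formula gives $\|V_y\|_\infty\le C\sum_j(B|y|_1/L_j)^j$, so $V\in\cH^\infty$. For $1\le j\le k$, \eqref{reg} gives $(L_k/L_j)^j\le(C_Lk/j)^j\le e^{C_Lk}$, while $L_k/L_j\le1$ for $j\ge k$. Hence
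\[
 \|V_y\|_\infty\le Ce^{C_Lk}\qquad\text{for }|y|_1\le t:=L_k/(2B).
\]
For large $m=|\alpha|$, choose $k=\lceil s(\log m)/(2C_L)\rceil$. Then Theorem \ref{growth} applies on the segment from $0$ to $y$ with the constant majorant $N=C\sqrt m$, and $tN\le C\sqrt m\log m\le m$. By \eqref{Cauchy1},
\[
 \|D^\alpha u\|_p\le C(m+1)^n(2eB)^m\,m!\,L_k^{-m}\|u\|_p.
\]
Monotonicity and \eqref{reg} give $L_k\ge c\widetilde L_m$. The finitely many remaining derivatives lie in $L^p$, because $u\in\cH^p$. Thus $u\in\cU^p_{\widetilde L}$.

\subsection{Optimality of the transfer}

We adapt the periodic construction of \cite[Section 4]{DHW}. Let
\[
 \lambda_k=\lceil k/L_k\rceil,\qquad V(x)=\sum_{k\ge1}e^{-2k}e^{i\lambda_kx_1}.
\]
Then $1\le\lambda_k\le k$ and $\lambda_k\le Ck/L_k$. For all $j$ and $k$ we have $e^{-k}\lambda_k^j\le C^jj!\,L_j^{-j}$. For $j\ge k$ this follows from \eqref{reg}, and for $j\le k$ from $e^{-k}k^j\le j!$ and $L_j\le L_k$. Hence $V\in\cU_L^\infty$.

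Define periodic functions of $x_1$ by $u^{(0)}=1$ and $u^{(J)}=\Lambda^{-s}(Vu^{(J-1)})$ for $J\ge1$. By induction, the Fourier coefficients of $u^{(J)}$ are nonnegative, vanish at frequencies below $J$, and have sum at most $(J!)^{-s}$. So $u=\sum_{J\ge0}u^{(J)}$ is a bounded solution of \eqref{eq}. It is smooth by the previous subsection.

For large $m$, take $k=\lfloor\log(m+e)\rfloor$ and $J=\lfloor m/k\rfloor$. Then $m/(2L_k)\le J\lambda_k\le m$. Keeping only the $k$th term of $V$ in each of the first $J$ steps, we see that the coefficient of $u$ at the frequency $J\lambda_k$ is at least $e^{-2kJ}m^{-sJ}\ge e^{-Cm}$. Therefore
\[
 \|\partial_1^mu\|_\infty\ge e^{-Cm}(J\lambda_k)^m\ge c^m\,m!\,\widetilde L_m^{-m}.
\]
If $L$ is invariant, this solution lies in $\cU_L^\infty$, which forces $L_m=O(\widetilde L_m)$. Conversely, if $L_m=O(\widetilde L_m)$, then $\cU^p_{\widetilde L}\subset\cU_L^p$, and $L$ is invariant. This completes the proof of Theorem \ref{invariant}. \qed

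\end{document}
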